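\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\p}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\out}{\mathrm{out}}
\newcommand{\rat}{\mathrm{rat}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Classification of Semisimple Bihamiltonian Structures with Fermionic Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The super KdV equation of Kupershmidt is the simplest bihamiltonian system with both even and odd dependent variables. We classify the semisimple Poisson pencils of this kind, with any number of variables, up to Miura type transformations. Each odd variable is attached to one canonical coordinate of the bosonic part, and every semisimple bihamiltonian structure has exactly one fermionic extension for each subset of its canonical coordinates.
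\end{abstract}

\section{Introduction}

Many integrable evolutionary PDEs are Hamiltonian with respect to two compatible local Poisson brackets \cite{magri}. Dubrovin and Zhang \cite{DZ} proposed to classify such pairs, regarded as formal series in the $x$-derivatives, up to Miura type transformations. For commuting dependent variables $u^1,\dots,u^n$ and a semisimple leading term of hydrodynamic type the answer is known. A single bracket has no nontrivial deformations \cite{getzler,DMS}. A pair is determined by a flat pencil of metrics and by $n$ functions of one variable, the central invariants \cite{LZ1,DLZ1}. There are no obstructions to prescribing these functions \cite{LZ2,CPS}.

A number of classical bihamiltonian systems can be coupled to anticommuting fields $\phi^1,\dots,\phi^m$. Kupershmidt \cite{kuper} did this for the KdV equation. Similar extensions are known for the AKNS \cite{GO} and Camassa--Holm \cite{ZZ} equations, and others come from the Drinfeld--Sokolov reduction for Lie superalgebras \cite{suh}. In these constructions one starts from a particular Lie superalgebra. They leave open the following questions.
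\begin{itemize}
\item Which bihamiltonian structures admit a fermionic extension?
\item How many fermions can be added?
\item Does an extension carry new functional invariants?
\end{itemize}
The bosonic theory does not apply here. The bracket of two fermions begins with $\delta(x-y)$ and not with $\delta'(x-y)$, and the characteristic roots of the odd sector turn out to coincide with those of the even one. To our knowledge no classification was available even for $n=m=1$.

In this paper we answer the three questions, for all $n$ and $m$ and to all orders in the derivatives, assuming that the characteristic roots of the odd sector are simple and nonconstant. We prove that these roots are $m$ of the $n$ canonical coordinates, so that $m\le n$. Conversely, for \emph{any} semisimple bihamiltonian structure and \emph{any} subset of its canonical coordinates an extension exists, and it is unique up to a Miura type transformation that is the identity on the bosonic part.

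The proof treats the pencil $P_2-\lm P_1$ as a single Poisson structure depending on $\lm$. Away from the characteristic roots the fermions can be factored out, as in the work of Goddard and Schwimmer \cite{GS} and in the splitting theorem of Weinstein \cite{weinstein}. Near a root we show that the bracket is a product of constant brackets and the Neveu--Schwarz algebra. The local pieces are then glued by a Birkhoff factorization in the Miura group. The study of a pencil as a family over the $\lm$-line goes back to Gelfand and Zakharevich \cite{GZ}, and Lie algebras transversal to its degeneracy locus were used in finite dimensions in \cite{BI}. Localization at a canonical coordinate is an essential step in \cite{CPS}. The weight argument of Section \ref{one} is the classical one of Gelfand and Fuks \cite{fuks}; it was applied to Poisson vertex algebras in \cite{BDK}.

Section \ref{defs} contains the definitions, and Section \ref{prelim} collects the splitting and factorization lemmas. The main results are stated in Section \ref{main}. In Section \ref{one} we solve the local problem for one fermion, and in Section \ref{general} we complete the proofs. Examples and the limits of the classification are discussed in the last section.

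\section{Poisson pencils with fermionic variables}\label{defs}

Let $U=U_1\times\dots\times U_n$ be a product of pairwise disjoint discs in $\mathbb C$, with coordinates $u^1,\dots,u^n$. Denote by $\cO$ the ring of holomorphic functions on $U$. We shall also use larger coefficient rings $R\supset\cO$, depending on a parameter $\lm$, on which the derivations $\p_j=\p/\p u^j$ act.

To the even fields $u^i$ and the odd fields $\phi^a$, $a=1,\dots,m$, we adjoin dual variables: odd $\theta_i$ and even $\eta_a$. A monomial in these variables and their $x$-derivatives has three degrees,
\[
p=\#\theta+\#\eta,\qquad e=\#\phi-\#\eta,\qquad d=\text{the total number of $x$-derivatives}.
\]
Only monomials with even $e$ are considered; the parity of such a monomial is that of $p$. The undifferentiated $u^i$ are absorbed in the coefficients. Since the $\phi$'s anticommute, there are finitely many monomials with given $p$ and $d$. Let $\cA^p$ be the space of formal series in $d$ of monomials of degree $p$ with coefficients in $R$. (One may insert a small parameter $\epsilon$ that counts the derivatives.)

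The space of local $p$-vectors is $\cF^p=\cA^p/\p_x\cA^p$, and the class of $f$ is written $\int f$. For $p\ge1$ a $p$-vector is determined by its variational derivatives with respect to $\theta$ and $\eta$. By its \emph{coefficients} we mean theirs. The Schouten bracket of $F\in\cF^p$ and $G$ is
\begin{equation}\label{schouten}
[F,G]=\int\Big(\frac{\delta F}{\delta\theta_i}\frac{\delta G}{\delta u^i}
+(-1)^p\frac{\delta F}{\delta u^i}\frac{\delta G}{\delta\theta_i}
+\frac{\delta F}{\delta\phi^a}\frac{\delta G}{\delta\eta_a}
+(-1)^p\frac{\delta F}{\delta\eta_a}\frac{\delta G}{\delta\phi^a}\Big),
\end{equation}
with left derivatives and summation over repeated indices. It is additive in $d$ and in $e$. A bivector $P$ is \emph{Poisson} if $[P,P]=0$. In this case $[P,\int f]=\int D_Pf$, where $D_P$ is the odd derivation commuting with $\p_x$ such that
\[
D_Pu^i=\frac{\delta P}{\delta\theta_i},\quad D_P\theta_i=\frac{\delta P}{\delta u^i},\quad
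D_P\phi^a=\frac{\delta P}{\delta\eta_a},\quad D_P\eta_a=\frac{\delta P}{\delta\phi^a},
\]
and $D_P^2=0$. The first and the third formulae give the Hamiltonian operator of $P$.

A \emph{Miura type transformation} is an invertible, parity preserving change of the fields $(u,\phi)$ given by formal series in their derivatives. Such transformations act on $\cF$ and preserve \eqref{schouten}.

The \emph{body} $\bar F$ of $F$ is obtained by putting $\phi=\eta=0$. The map $F\mapsto\bar F$ respects the bracket, so its kernel $\cI$ is an ideal. The part of a bivector with $d=0$, $e=-2$ has the form
\[
\Pi=\tfrac12\int h^{ab}\eta_a\eta_b,\qquad h^{ab}=h^{ba}\in R.
\]
We call the matrix $h$ the \emph{symbol} of the bivector. It is the leading coefficient in $\{\phi^a(x),\phi^b(y)\}=h^{ab}\delta(x-y)+\dots$

\begin{defn}\label{bos}
Let $m=0$. A Poisson pencil $\bar P_\lm=\bar P_2-\lm\bar P_1$ over $\cO$ is a \emph{semisimple bihamiltonian structure} if it has no terms with $d=0$ and its part with $d=1$ is
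\[
\tfrac12\int\theta_j\big(g^{jk}_\lm\theta_{k,x}+\Gamma^{jk}_{l;\lm}u^l_x\theta_k\big),\qquad
g^{jk}_\lm=(u^j-\lm)f^j(u)\,\delta^{jk},
\]
where the functions $f^j$ have no zeros. The $u^j$ are called the \emph{canonical coordinates}.
\end{defn}

By the theorem of Dubrovin and Novikov \cite{DN}, the metric $g_\lm$ is flat and determines the $\Gamma^{jk}_{l;\lm}$. The terms of $\bar P_\lm$ with $d\le3$ define $n$ functions $c_i(u^i)$, the central invariants. We quote the following result; it is used only in Corollary \ref{inv}.

\begin{theorem}[\cite{LZ1,DLZ1}; see \cite{DLZ2} for the holomorphic setting]\label{DLZ}
Two semisimple bihamiltonian structures with the same $g_\lm$ are related by a Miura type transformation whose leading term is the identity if and only if they have the same central invariants.
\end{theorem}

\begin{defn}\label{sup}
A Poisson pencil $P_\lm=P_2-\lm P_1$ over $\cO$ with $m$ odd fields is \emph{semisimple} if
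\begin{enumerate}
\item its body is a semisimple bihamiltonian structure;
\item the symbol of $P_1$ is nondegenerate, and the roots $\mu_1,\dots,\mu_m$ of $\det h_\lm=0$, where $h_\lm$ is the symbol of $P_\lm$, are pairwise distinct at every point of $U$ and nonconstant.
\end{enumerate}
The $\mu_a$ are the \emph{fermionic roots} of the pencil.
\end{defn}

No condition is imposed on the other terms containing $\phi$ or $\eta$. Under a Miura type transformation $h_\lm$ changes as a symmetric tensor, so the fermionic roots are invariants. After a linear change of the $\phi^a$ with coefficients in $\cO$ we may assume, as we always shall, that
\begin{equation}\label{diag}
h_\lm=\diag(z_1,\dots,z_m),\qquad z_a=\mu_a-\lm.
\end{equation}

\section{Preliminaries on free fermions and factorization}\label{prelim}

Call $\nu=d+e$ the \emph{order} of a monomial. A bivector has order at least $-2$, and its part of order $-2$ is $\Pi$. A vector field in $\cI$ has $e\ge0$, and its part of order $0$ is of the form $\int L^a_b\phi^b\eta_a$ with $L^a_b\in R$.

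Let $\g(R)$ be the Lie algebra of the vector fields in $\cI$ of order at least $1$. It is pronilpotent. The group $\cG(R)=\exp\g(R)$ consists of Miura type transformations and acts on $\cF$ by the operators $\exp\ad X$. It changes neither the body nor the symbol of a bivector.

Let $A\subset\{1,\dots,m\}$, and let $h_a$, $a\in A$, be invertible elements of $R$. Put
\[
\Pi_A=\tfrac12\int\sum_{a\in A}h_a\eta_a^2,
\]
and let $\cJ_A$ be spanned by the monomials that contain $\phi^a$, $\eta_a$ or one of their derivatives for some $a\in A$. For $A=\{1,\dots,m\}$ we have $\cJ_A=\cI$.

Adjoin the square roots of the $h_a$ to $R$ and pass to the fields $\chi^a=\phi^a/\sqrt{h_a}$, $a\in A$, with dual variables $\xi_a$. This change preserves $d$, $e$ and $\cJ_A$, and it gives $\Pi_A=\frac12\int\sum\xi_a^2$. If $Q'$ is a bivector in the remaining fields, we denote by $Q'\oplus\Pi_A$ the sum $Q'+\frac12\int\sum\xi_a^2$ formed in the new variables. All the constructions below are invariant under changes of sign of the square roots. Their results, written in the fields $\phi^a$, therefore have coefficients in $R$.

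\begin{lem}\label{acyclic}
Let $Z\in\cJ_A$ have degrees $(d,e)$ and satisfy $[\Pi_A,Z]=0$. Then $Z=[\Pi_A,X]$ for some $X\in\cJ_A$ of degrees $(d,e+2)$.
\end{lem}

\begin{proof}
We have $D_{\Pi_A}=\sum\xi_a^{(s)}\p/\p\chi^{a\,(s)}$. The derivation $\kappa=\sum\chi^{a\,(s)}\p/\p\xi_a^{(s)}$ commutes with $\p_x$. Its anticommutator with $D_{\Pi_A}$ is the operator $N$ that counts the letters $\chi$ and $\xi$, and $N$ is invertible on $\cJ_A$. Take $X=\kappa N^{-1}Z$.
\end{proof}

\begin{lem}\label{split}
Let $Q$ be a Poisson bivector over $R$ with symbol $\diag(h_1,\dots,h_m)$. Suppose that $A$ omits at most one index and that $h_a$ is invertible for $a\in A$. Then there is $g\in\cG(R)$ such that
\[
gQ=Q'\oplus\Pi_A,
\]
where $Q'$ is a Poisson bivector in the remaining fields. If no index is omitted, then $Q'=\bar Q$.
\end{lem}

\begin{proof}
We work in the variables $\chi,\xi$ and use the grading $\nu_A=d+\#\chi-\#\xi$. Write $Q=\Pi_A+Q_0+Q_+$, where $Q_0$ does not contain $\chi,\xi$ and $Q_+\in\cJ_A$. A term with $\nu_A=-2$ is $\xi_a\xi_b$ times an even expression without derivatives. At most one other odd field is present, so this expression lies in $R$. Hence $\nu_A\ge-1$ on $Q_+$, while $\nu_A\ge0$ on $Q_0$.

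Let $Z$ be the lowest part of $Q_+$, of degree $k\ge-1$. The brackets $[Q_0,Q_+]$ and $[Q_+,Q_+]$ have degree greater than $k-2$. So the component of degree $k-2$ in $\cJ_A$ of the equation $[Q,Q]=0$ reads $[\Pi_A,Z]=0$. Thus $Z=[\Pi_A,X]$ with $X=\kappa N^{-1}Z$ of degree $k+2\ge1$.

A term of $X$ of order $\nu=0$ could come only from a term of $Z$ contributing to the symbol. There are none, since the symbol is diagonal. Therefore $X\in\g(R)$. The transformation $\exp(-\ad X)$ removes $Z$ and otherwise changes $Q$ only in degrees greater than $k$. We iterate. The process converges because $\nu_A\to\infty$ forces $d\to\infty$. Finally, $Q'$ is Poisson because $Q'\oplus\Pi_A$ is, and it has the same body as $Q$.
\end{proof}

The transformation $g$ constructed in this proof is compatible with extensions of $R$. It does not change when $Q$ is multiplied by a unit independent of $u$.

We now introduce the rings that describe the dependence on $\lm$. With $z_a$ as in \eqref{diag}, put
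\[
R_a=\cO[[z_a]],\qquad K_a=\cO((z_a)),\qquad
R_\out=\cO[z_1^{-1},\dots,z_m^{-1}],\qquad R_\rat=R_\out[\lm].
\]
The derivations $\p_j$ are taken at fixed $\lm$. The functions $\mu_a-\mu_b$ are invertible, so $z_b$ is a unit of $R_a$ for $b\ne a$, and $R_\rat\subset K_a$. Expansion at $\lm=\infty$ gives $R_\out=R_\rat\cap\cO[[\lm^{-1}]]$. Partial fractions give two further facts.
\begin{itemize}
\item[(F1)] For any $f_a\in K_a$, $a=1,\dots,m$, there are $f_a^+\in R_a$ and $f^-\in R_\out$ such that $f_a=f_a^++f^-$ for all $a$ and $f^-$ vanishes at $\lm=\infty$. Indeed, $f^-$ is the sum of the principal parts.
\item[(F2)] An element of $R_\rat$ that belongs to every $R_a$ is a polynomial in $\lm$.
\end{itemize}

\begin{lem}\label{birkhoff}
For any $g_a\in\cG(K_a)$, $a=1,\dots,m$, there are $g_a^+\in\cG(R_a)$ and $g^-\in\cG(R_\out)$ such that $g_a^+g_a=g^-$ for all $a$.
\end{lem}

\begin{proof}
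Suppose that all the $\log g_a$ have order at least $k\ge1$. By (F1) their parts of order $k$ can be written as $X_a^++X^-$. The logarithms of the elements $\exp(-X_a^+)\,g_a\exp(-X^-)$ have order at least $k+1$. Repeat and pass to the limit.
\end{proof}

\section{Formulation of Main Results}\label{main}

\begin{theorem}\label{roots}
Every fermionic root of a semisimple Poisson pencil is one of the canonical coordinates of its body. In particular $m\le n$.
\end{theorem}

We may therefore label the odd fields by the elements of a subset $S\subset\{1,\dots,n\}$, in such a way that $\mu_a=u^a$ for $a\in S$. We call $S$ the \emph{type} of the pencil.

\begin{theorem}\label{ext}
Let $\bar P_\lm$ be a semisimple bihamiltonian structure, and let $S$ be any subset of $\{1,\dots,n\}$.
\begin{enumerate}
\item[(i)] There is a semisimple Poisson pencil of type $S$ with body $\bar P_\lm$.
\item[(ii)] Any two such pencils are related by a Miura type transformation that does not depend on $\lm$ and is the identity on the body.
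\end{enumerate}
\end{theorem}

Thus a semisimple bihamiltonian structure with $n$ components has exactly $\binom nm$ extensions by $m$ fermions.

\begin{cor}\label{inv}
The flat pencil $g_\lm$, the central invariants $c_1,\dots,c_n$ of the body and the type $S$ form a complete set of invariants of semisimple Poisson pencils with fermionic variables. A triple $(g_\lm,\{c_i\},S)$ is realized whenever the pair $(g_\lm,\{c_i\})$ is realized by a bosonic structure.
\end{cor}

\begin{proof}
A Miura type transformation induces one of the bodies and preserves the fermionic roots, so these data are invariants. If they agree for two pencils, Theorem \ref{DLZ} gives a transformation that identifies the bodies. Extend it by $\phi\mapsto\phi$ and apply Theorem \ref{ext}(ii). The last statement is Theorem \ref{ext}(i).
\end{proof}

The integrable hierarchy extends together with the brackets.

\begin{theorem}\label{hier}
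Let $P_\lm$ be a semisimple Poisson pencil. Let $\bar H_0,\bar H_1,\dots$ be local functionals of the even fields such that
\[
[\bar P_1,\bar H_0]=0,\qquad [\bar P_2,\bar H_k]=[\bar P_1,\bar H_{k+1}],\quad k\ge0.
\]
Then they are the bodies of local functionals $H_0,H_1,\dots$ that satisfy the same relations with $P_1,P_2$. In particular, the $H_k$ commute with respect to both brackets.
\end{theorem}

\section{The case of one fermion}\label{one}

In this section $m=1$, $\mu\in\cO$ is nonconstant, and
\[
z=\mu-\lm,\qquad R=\cO[[z]],\qquad K=\cO((z)).
\]
We fix a semisimple bihamiltonian structure $\bar P_\lm$. By a \emph{local extension} we mean a Poisson bivector over $R$ with body $\bar P_\lm$ and symbol $z$. It is not required to be linear in $\lm$. We put $\Pi=\frac12\int z\eta^2$ and use the grading
\[
\deg=d-\tfrac12e.
\]

\subsection{The leading term}

\begin{lem}\label{lead}
Let $Q$ be a local extension.
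\begin{enumerate}
\item[(i)] All terms of $Q$ have $\deg\ge1$.
\item[(ii)] $\mu=u^i$ for some $i$.
\item[(iii)] If $Q'$ is another local extension, then for some $g\in\cG(R)$ the parts of degree $1$ of $gQ$ and $Q'$ coincide.
\end{enumerate}
\end{lem}

\begin{proof}
A nonzero monomial with $k$ letters $\phi$ has $d\ge k(k-1)/2$. So a vector field with $e=2$ has $d\ge1$, and one with $e=4$ has $d\ge6$. Lemma \ref{acyclic}, applied over $K$, then gives:
\begin{itemize}
\item[$(*)$] a bivector $Z\in\cI$ with $[\Pi,Z]=0$ and $(d,e)=(0,0)$, $(1,2)$ or $(2,2)$ is zero.
\end{itemize}

(i) Monomials of the types $\eta\eta$, $\theta\eta$ and $\theta\theta$ with $k$ letters $\phi$ have degree at least
\[
\tfrac12(k^2-2k+2),\qquad \tfrac12(k-1)^2,\qquad \tfrac12k(k-2)
\]
respectively. The body has no terms with $d=0$. Hence the terms of $Q$ with $\deg\le0$ reduce to $Z_1+Z_2$, where $Z_1,Z_2\in\cI$ have $(d,e)=(0,0)$ and $(1,2)$. The $(0,-2)$ component of $[Q,Q]=0$ is $[\Pi,Z_1]=0$, so $Z_1=0$ by $(*)$. There are no terms with $(d,e)=(0,2)$, so the $(1,0)$ component now reads $[\Pi,Z_2]=0$. Thus $Z_2=0$.

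(ii) By the same estimates, the part of $Q$ of degree $1$ is $\Pi+Q_0+Q_2$, where $Q_0$ and $Q_2$ have $(d,e)=(1,0)$ and $(2,2)$. It is Poisson by (i), whence
\begin{equation}\label{jac}
[\Pi,Q_0]=0,\qquad 2[\Pi,Q_2]+[Q_0,Q_0]=0.
\end{equation}
The bivector $Q_0$ is the sum of the leading term of $\bar P_\lm$ and of
\[
\int\big(\alpha^j\theta_{j,x}\phi\eta+\beta^j\theta_j\phi_x\eta+\gamma^j_lu^l_x\theta_j\phi\eta+\rho\,\phi\phi_x\eta^2\big),
\]
with coefficients in $R$. We have $D_\Pi\phi=z\eta$ and $D_\Pi\theta_j=\frac12\p_j\mu\,\eta^2$. After integration by parts, the part of $[\Pi,Q_0]$ free of $\phi$ is
\[
\int\Big(\big(\tfrac12g_\lm^{jk}\p_j\mu-z\alpha^k+\tfrac12z\beta^k\big)\theta_{k,x}+\tau^k_lu^l_x\theta_k\Big)\eta^2
\]
for some $\tau^k_l\in R$. The coefficient of $\theta_{k,x}$ must vanish. Putting $z=0$ we obtain $(u^k-\mu)f^k\p_k\mu=0$ for every $k$. Since $\p_i\mu\ne0$ for some $i$, it follows that $\mu=u^i$.

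(iii) The difference $\Delta=Q_0-Q_0'$ belongs to $\cI$, and $[\Pi,\Delta]=0$ by \eqref{jac}. Over $K$ it equals $[\Pi,X]$, where $X$ has $(d,e)=(1,2)$. Such a vector field is of the form
\[
X=\int v^j\theta_j\phi\phi_x,\qquad v^j\in K.
\]
The terms of $[\Pi,X]$ that contain $\theta$ are
\[
-\int z\eta\,\big(2v^j\theta_j\phi_x+v^j\theta_{j,x}\phi+(\p_xv^j)\,\theta_j\phi\big).
\]
Since $\Delta$ is defined over $R$, both $zv^j$ and $z\p_lv^j$ lie in $R$. By (ii) we have $\p_iz=1$, so
\[
v^j=\p_i(zv^j)-z\p_iv^j\in R.
\]
Thus $X\in\g(R)$, and $\deg X=0$. After applying $\exp(-\ad X)$ to $Q$ we have $Q_0=Q_0'$. Then \eqref{jac} gives $[\Pi,Q_2-Q_2']=0$, and $Q_2=Q_2'$ by $(*)$.
\end{proof}

\subsection{The Virasoro and Neveu--Schwarz models}

From now on $\mu=u^i$. Put $U'=\prod_{j\ne i}U_j$. The substitution $u^i=\lm+z$ identifies $R$ with the ring of power series in $z$ whose coefficients are holomorphic functions of $(\lm,u')\in U_i\times U'$.

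We first bring the leading term of the body to a normal form, using the reflection symmetry of flat coordinates at the discriminant (cf.\ \cite{D}). With $z=s^2$, the covariant form of $g_\lm$ is
\[
\frac{4\,ds^2}{f^i}+\sum_{j\ne i}\frac{(du^j)^2}{(u^j-\lm)f^j}.
\]
This metric is holomorphic, nondegenerate and flat near $s=0$, and it is invariant under $s\mapsto-s$. Fix a point of $\{0\}\times U'$. Take the orthonormal flat coordinates $y$, $q^j$ $(j\ne i)$ that vanish at this point and whose differentials there are proportional to $ds$, $du^j$. They depend holomorphically on $\lm$. The function $y$ is odd in $s$ and the $q^j$ are even. Hence
\[
T=\tfrac12y^2=wz,\qquad w\text{ a unit of }R,
\]
and $q^j\in R$.

The differentials $dT$, $dq^j$ form a frame, so we may use $T$, $q^j$ as the even fields. Denote their dual variables by $\theta$, $\vartheta_j$. Then $R=B[[T]]$, where the ring $B=\ker\p/\p T$ is isomorphic to the ring of holomorphic functions on $U_i\times U'$. We have $g_\lm(dT,dT)=2T$, so the leading term of $\bar P_\lm$ becomes $V_0$, where
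\[
V_c=\int\Big(T\theta\theta'+c\,\theta\theta'''+\tfrac12\sum_j\vartheta_j\vartheta_j'\Big).
\]
Here primes denote $x$-derivatives, and $c$ is a holomorphic function of $\lm\in U_i$.

Adjoin an odd field $\psi$ with dual variable $\eta$, and put
\begin{equation}\label{NS}
W_c=V_c+\int\Big(\tfrac12T\eta^2+\psi\big(\theta\eta'-\tfrac12\theta'\eta\big)+2c\,\eta\eta''\Big).
\end{equation}
This is the Lie--Poisson bivector of the Neveu--Schwarz algebra, plus a constant bracket for the $q^j$. The derivation $D=D_{W_0}$ is given by
\begin{equation}\label{D}
\begin{gathered}
D\theta=\theta\theta'+\tfrac12\eta^2,\qquad D\eta=\theta\eta'-\tfrac12\theta'\eta,\qquad Dq^j=\vartheta_j',\qquad D\vartheta_j=0,\\
DT=\theta T'+2\theta'T-\tfrac32\psi\eta'-\tfrac12\psi'\eta,\qquad
D\psi=\theta\psi'+\tfrac32\theta'\psi+T\eta.
\end{gathered}
\end{equation}
One checks that $D^2\theta=D^2\eta=0$, and that
\[
\int D(\theta\theta''')=\int\theta'''\eta^2=-2\int D(\eta\eta'').
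\]
So $W_c$, and with it $V_c$, is Poisson. The derivation $D_{V_0}$ is obtained from \eqref{D} by putting $\psi=\eta=0$. Both $V_0$ and $W_0$ have $\deg=1$.

\begin{lem}\label{coh}
Let $k\ge2$.
\begin{enumerate}
\item[(i)] A bivector $Z$ in the even fields, of degree $k$ and with $[V_0,Z]=0$, has the form $[V_0,X]$ if $k\ne3$. If $k=3$ it has the form $[V_0,X]+c(\lm)\int\theta\theta'''$.
\item[(ii)] A bivector $Z\in\cI$ of degree $k$ with $[W_0,Z]=0$ has the form $[W_0,X]$ with $X\in\cI$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cK$ be the complex of densities. In case (i) it consists of the densities without $\psi,\eta$, with differential $D_{V_0}$. In case (ii) it is the ideal spanned by the monomials that contain $\psi$, $\eta$ or their derivatives, with differential $D$. We write $D$ in both cases. Let $H^p_k$ denote the cohomology at $p$-vectors of degree $k$. The operator $\p_x$ is injective for $p\ge1$, so there is an exact sequence
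\begin{equation}\label{les}
H^2_k(\cK)\longrightarrow H^2_k(\cK/\p_x\cK)\longrightarrow H^3_k(\cK).
\end{equation}
The last map sends $\int f$ to the class of $\p_x^{-1}Df$.

Let $\iota=\p/\p\theta'$. By \eqref{D}, the derivation $D\iota+\iota D$ multiplies
\[
T^{(s)},\quad\psi^{(s)},\quad\theta^{(s)},\quad\eta^{(s)}\qquad\text{by}\qquad s+2,\quad s+\tfrac32,\quad s-1,\quad s-\tfrac12
\]
respectively, and it annihilates $B$ and the variables $q^{j\,(s)}$, $\vartheta_j^{(s)}$. Call its eigenvalue the \emph{weight}. The cohomology of $\cK$ is that of its part of weight zero.

This part is a tensor product of a complex in $T,\psi,\theta,\eta$ and a complex in $q,\vartheta$ with coefficients in $B$. The second factor is a de Rham complex, in which $\vartheta_j^{(s+1)}$ is the differential of $q^{j\,(s)}$. By the Poincar\'e lemma on $U'$, its cohomology is the exterior algebra on the undifferentiated $\vartheta_j$ over the functions of $\lm$. It lies in degree $0$.

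In the first factor consider a monomial of degree $k$ with $r$ letters $T,\psi$ and $l$ letters $\theta,\eta$. Its weight is $k+2r-l$. For $k\ge2$ and $l\le3$ this vanishes only if $r=0$ and $l=k$. The differential preserves $r$. It remains to compute, for $l=2$ and $l=3$, the cohomology of the polynomials of weight zero in $\theta,\eta$ and their derivatives.

In case (i) the monomials with $l=1,2,3$ are $\theta'$, $\theta\theta''$, $\theta\theta'\theta''$, and $D\theta'=\theta\theta''$. So $H^2_k(\cK)=0$ for all $k\ge2$, and $H^3_k(\cK)=0$ unless $k=3$. The space $H^3_3(\cK)$ consists of the multiples of $\theta\theta'\theta''$ by functions of $\lm$. Since $D(\theta\theta''')=-\p_x(\theta\theta'\theta'')$, statement (i) follows from \eqref{les}.

In case (ii) the monomials are $\eta\eta'$ for $l=2$, and
\[
\theta\eta\eta'',\qquad\theta(\eta')^2,\qquad\theta'\eta\eta',\qquad\theta''\eta^2
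\]
for $l=3$. From \eqref{D} we find
\begin{align*}
D(\eta\eta')&=\theta\eta\eta''+\theta(\eta')^2-\tfrac12\theta''\eta^2,\\
D(\theta\eta\eta'')&=\tfrac12\theta\theta'''\eta^2+\tfrac12\eta^3\eta'',\\
D\big(\theta(\eta')^2\big)&=\theta\theta''\eta\eta'+\tfrac12\eta^2(\eta')^2,\\
D(\theta'\eta\eta')&=\theta\theta''\eta\eta'+\eta^2(\eta')^2+\theta\theta'(\eta')^2+\theta\theta'\eta\eta''+\tfrac12\theta'\theta''\eta^2.
\end{align*}
The first expression is nonzero, and the other three are linearly independent. So there are no cocycles for $l=2$, and for $l=3$ the cocycles are the multiples of $D(\eta\eta')$. Hence $H^2_k(\cK)=H^3_k(\cK)=0$, and (ii) follows from \eqref{les}.
\end{proof}

\begin{prop}\label{local}
For $\mu=u^i$ a local extension exists, and any two are related by an element of $\cG(R)$.
\end{prop}

\begin{proof}
We first transform the body to some $V_c$. Suppose that, in the fields $T,q^j$, it equals $V_c+Z$ plus terms of higher degree, where $\deg Z=k\ge2$ and $c=0$ if $k\le3$. Both the body and $V_c$ are Poisson, so $[V_0,Z]=0$. By Lemma \ref{coh}(i), the exponential of a vector field of degree $k-1$ removes $Z$, except that for $k=3$ a term $c(\lm)\int\theta\theta'''$ may remain. By induction we obtain a Miura type transformation over $R$ that takes $\bar P_\lm$ to $V_c$.

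Complete this transformation by $\psi=\sqrt w\,\phi$, and let $Q^0$ be the pullback of $W_c$. Its body is $\bar P_\lm$ and its symbol is $T/w=z$. So $Q^0$ is a local extension.

Let $Q$ be any local extension. By Lemma \ref{lead} we may assume that $Q$ and $Q^0$ agree in degrees at most $1$. The change of variables just constructed preserves $\cI$ and does not lower $\deg$ or the order $\nu$; in particular it normalizes $\cG(R)$. In the new variables $Q=W_c+Z$ plus terms of higher degree, where $Z\in\cI$ has degree $k\ge2$ and $[W_0,Z]=0$. By Lemma \ref{coh}(ii), $Z=[W_0,X]$ with $X\in\cI$ of degree $k-1$. Every term of $X$ has $e\ge0$ and $d\ge k-1\ge1$, so $X\in\g(R)$. The transformation $\exp(-\ad X)$ removes $Z$. Iterating, we take $Q$ to $W_c$.
\end{proof}

\section{The general case}\label{general}

\begin{proof}[Proof of Theorem \ref{roots}]
Fix $a$ and regard $P_\lm$ as a Poisson bivector over $R_a$. The $z_b$ with $b\ne a$ are units of this ring. By Lemma \ref{split} the pencil is equivalent to $Q\oplus\Pi_A$, where $A$ omits only $a$ and $Q$ is a local extension of $\bar P_\lm$ with symbol $\mu_a-\lm$. Now apply Lemma \ref{lead}(ii).
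\end{proof}

Fix $\bar P_\lm$ and $S$, and put $z_a=u^a-\lm$ for $a\in S$. Call a Poisson bivector, over any of our rings, \emph{admissible} if its body is $\bar P_\lm$ and its symbol is $\diag(z_a)_{a\in S}$. We record three consequences of the preceding sections.

\medskip
(A) \emph{For each $a\in S$ there is an admissible bivector $P^{(a)}$ over $R_a$, and any two are related by an element of $\cG(R_a)$.}

Indeed, take $P^{(a)}=Q^0\oplus\Pi_{S\setminus\{a\}}$ with $Q^0$ as in Proposition \ref{local}. Uniqueness follows from Lemma \ref{split} and the same proposition, whose transformations we extend by the identity on the fields $\chi^b$, $b\ne a$.

\medskip
(B) \emph{The bivector $P^\flat=\bar P_\lm\oplus\Pi_S$ is admissible over $R_\rat$, and $\lm^{-1}P^\flat$ has coefficients in $\cO[[\lm^{-1}]]$. Every admissible bivector over $K_a$ is related to $P^\flat$ by an element of $\cG(K_a)$.}

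The passage from $\chi^a$ to $\phi^a$ brings into $\bar P_\lm$ only the logarithmic derivatives of the $z_a$ and their derivatives, which lie in $R_\out$. This gives the first statement. The second is Lemma \ref{split}.

\medskip
(C) \emph{An admissible pencil $P_\lm=P_2-\lm P_1$ over $\cO$ is related to $P^\flat$ by an element of $\cG(R_\out)$.}

Apply Lemma \ref{split} to $P_\lm$ over $R_\rat$, and to $\lm^{-1}P_\lm$ over $\cO[[\lm^{-1}]]$. As noted after that lemma, the two transformations coincide. So their coefficients lie in $R_\rat\cap\cO[[\lm^{-1}]]=R_\out$.

\begin{proof}[Proof of Theorem \ref{ext}]
(i) By (A) and (B) there are $g_a\in\cG(K_a)$ with $g_aP^\flat=P^{(a)}$. Choose $g_a^+$ and $g^-$ as in Lemma \ref{birkhoff}, and put
\[
P_\lm=g^-P^\flat=g_a^+P^{(a)},\qquad a\in S.
\]
This is an admissible Poisson bivector. Its coefficients belong to $R_\rat$ and to every $R_a$, so by (F2) they are polynomials in $\lm$. Since $g^-\in\cG(R_\out)$, the coefficients of $\lm^{-1}P_\lm$ lie in $\cO[[\lm^{-1}]]$. Hence $P_\lm$ is linear in $\lm$. It is the required pencil.

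(ii) Let $P=P_\lm$ and $P'=P'_\lm$ be two such pencils. After the normalization \eqref{diag} both are admissible. By (A) and (C) there are $g_a\in\cG(R_a)$ and $g\in\cG(R_\out)$, each of which takes $P$ to $P'$. The elements
\[
\sigma_a=g_a^{-1}g\in\cG(K_a)
\]
fix $P$. We shall correct $g_a$ and $g$ by automorphisms of $P$ so as to make all the $\sigma_a$ trivial.

Suppose that the vector fields $\log\sigma_a$ have order at least $k\ge1$, and let $X_a$ be their parts of order $k$. The part of order $k-2$ of the equation $\sigma_aP=P$ is $[\Pi_S,X_a]=0$. By Lemma \ref{acyclic}, $X_a=[\Pi_S,H_a]$ for a functional $H_a\in\cI$ of order $k+2$ over $K_a$. Choose densities for the $H_a$ and apply (F1) to their coefficients:
\[
H_a=H_a^++H^-.
\]
The Hamiltonian vector fields $[P,H_a^+]$ and $[P,H^-]$ preserve $P$. They lie in $\cI$ and have order at least $k$, and the sum of their parts of order $k$ is $X_a$. The first belongs to $\g(R_a)$. The second belongs to $\g(R_\out)$, because $P$ is linear in $\lm$ and $H^-$ vanishes at $\lm=\infty$. Make the replacement
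\[
g_a\mapsto g_a\exp[P,H_a^+],\qquad g\mapsto g\exp\big(-[P,H^-]\big).
\]
The new transformations still take $P$ to $P'$, and the new $\log\sigma_a$ have order at least $k+1$.

In the limit $g=g_a$ for all $a$. The coefficients of $\log g$ then lie in $R_\out$ and in every $R_a$. By (F2) they are polynomials in $\lm$, and being regular at infinity they do not depend on $\lm$. Thus $g\in\cG(\cO)$ and $gP_\lm=P'_\lm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hier}]
The hypothesis says that $\bar C=\sum_k\bar H_k\lm^{-k}$ satisfies $[\bar P_\lm,\bar C]=0$. Since $\bar C$ does not involve the fields $\chi^a$, also $[P^\flat,\bar C]=0$. By (C) we have $P_\lm=gP^\flat$ with $g\in\cG(R_\out)\subset\cG(\cO[[\lm^{-1}]])$. The series $g\bar C=\sum_kH_k\lm^{-k}$ has body $\bar C$ and satisfies $[P_\lm,g\bar C]=0$. These are the required recursion relations. They imply commutativity by the usual argument \cite{magri}.
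\end{proof}

\section{Conclusion}

We have shown that semisimple Poisson pencils with fermionic variables have no continuous invariants besides those of their bodies, and that a fermion can be attached to any canonical coordinate, independently of the others.

For $n=m=1$, formula \eqref{NS} with $T=u-\lm$ and $c=c_0+c_1\lm$ is already linear in $\lm$:
\[
P_\lm=\int\Big((u-\lm)\big(\theta\theta'+\tfrac12\eta^2\big)+\phi\big(\theta\eta'-\tfrac12\theta'\eta\big)+(c_0+c_1\lm)\big(\theta\theta'''+2\eta\eta''\big)\Big).
\]
For $c_1=0$ this is the pencil of Kupershmidt's equation, and for $c_0=0$ it is a fermionic Camassa--Holm pencil. By Theorem \ref{ext} these are the only semisimple extensions of their bodies, and every other scalar semisimple structure also has exactly one extension with $m=1$.

The Drinfeld--Sokolov structure of a simple Lie algebra of rank $n$ is semisimple at a generic point \cite{DLZ2}. Near such a point it therefore has $2^n-1$ nontrivial fermionic extensions, and its hierarchy extends to each of them. This includes the Boussinesq hierarchy and the hierarchies of type $E$. No Lie superalgebra other than the Neveu--Schwarz algebra enters the construction.

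The classification is local, and it is formal in the derivatives, as the bosonic one is. We do not claim that the extensions can be represented by differential operators of finite order, or that they continue to points where canonical coordinates collide. It would be interesting to determine when they do.

The assumption that the fermionic roots are nonconstant cannot be removed from Theorem \ref{roots}, since one may add to any pencil a free fermion $\frac12\int(\mu-\lm)\eta^2$ with constant $\mu$. Multiple fermionic roots, where one expects extended superconformal algebras as local models, are not covered by our results.

\end{document}
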